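\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\title{The Exact Delivery Rate of Coded Caching with Causal Placement or Causal Delivery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A server with $N$ files serves $K$ users over a shared link, and each user has a cache that can hold $M$ files. The Maddah-Ali--Niesen (MAN) scheme is known to be optimal for $N\ge K$ if the caches store uncoded bits. Once coding is allowed in the caches, the general lower bounds leave a multiplicative gap of about two. A new lower bound is derived here, which closes this gap for large classes of nonlinear codes.

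First, a \textit{fixed database} is considered. For every $N\ge K$ and every $M$, the MAN scheme is shown to be exactly optimal if each file is encoded separately in the caches, and also if the part of the cache assigned to each file is an arbitrary function of that file and all the earlier ones. For $N\ge K(K+1)/2$, it is exactly optimal among codes with completely arbitrary placement whose broadcast depends only on the requested files. Uncoded placement remains asymptotically optimal if either one of the two phases looks ahead by only $o(N)$ files. Next, a \textit{growing database} is considered, in which the files arrive one at a time and the cost is the amount of data loaded into each cache per file. For this model the optimal trade-off is determined for every $K$ with no restriction on the code. The unrestricted problem with a fixed database is not settled.
\end{abstract}

\section{Introduction}\label{Intro}
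Caching moves network traffic from busy hours to quiet ones. In the model of Maddah-Ali and Niesen \cite{MAN}, a server holds $N$ files of $F$ bits each. In the \textit{placement phase} it fills the caches of $K$ users, each of capacity $MF$ bits. In the \textit{delivery phase} every user asks for one file, and the server answers with a single broadcast of $RF$ bits. The scheme of \cite{MAN}, referred to as MAN, achieves
\begin{equation}\label{rateMAN}
R=\frac{K-t}{t+1}\quad\text{at}\quad M=\frac{tN}{K},\qquad t=0,1,\ldots,K.
\end{equation}
The central question of the area is whether, and by how much, this delivery rate can be reduced.

The MAN scheme stores plain bits of the files. Among such \textit{uncoded} placements it is optimal for $N\ge K$ \cite{WTP,YMA}. For $K>N$, repeated requests can be exploited. Amiri, Yang and G\"und\"uz \cite{AYG} did so with their group-based centralized (GBC) scheme at $M=N/K$, and Yu, Maddah-Ali and Avestimehr \cite{YMA} then found the optimal rate under uncoded placement for all $N$, $K$ and $M$. However, the caches may also store functions of the files, and such \textit{coded} placement is known to reduce the rate when the caches are small and there are at least as many users as files \cite{CFL,AG,TianChen,GV,CaoXu}.

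Lower bounds that allow coded placement have been much harder to obtain. The cut-set bound of \cite{MAN} was improved in \cite{STC,GR,WBW}, and the bounds of \cite{YMA2} characterize the optimal rate within a factor of $2.00884$. They also show that MAN is optimal as $N\to\infty$ if $K\le5$. For $K\ge6$ they leave a range of cache capacities open, even for an arbitrarily large database. As noted in \cite{AYG}, a gap of this kind may come from the schemes or from the bounds. The exact converses of \cite{WTP,YMA} do not decide the matter, since they classify each bit by the set of users that store it, and this has no meaning for a coded cache. More recent exact results concern linear codes with $N=K=3$ \cite{CaoXu}, and certain cache capacities $M\le N/K$ under row-wise placement \cite{Tun}.

In this paper, we derive a lower bound that holds for every code and meets \eqref{rateMAN} at every cache capacity as soon as \textit{one} of the two phases is causal with respect to some order of the files. No linearity is assumed anywhere, and the other phase is arbitrary. The contributions are as follows.

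\begin{enumerate}[label=\arabic*)]
\item For all $N\ge K$ and all $M$, MAN is exactly optimal among codes that encode each file separately in the caches. It is also exactly optimal among codes whose placement is \textit{sequential}, that is, whose $n$-th cache segment is any function of the first $n$ files. For $N\ge K(K+1)/2$, it is exactly optimal among codes with \textit{arbitrary} placement whose broadcast is a function of the requested files (Theorem~\ref{ThmExact}).

\item If either phase looks ahead by $o(N)$ files, then the scheme of \cite{YMA} is optimal up to a factor $1+o(1)$ as $M\to\infty$ with $M/N$ bounded away from one, for any number of users (Theorem~\ref{ThmLook} and Corollary~\ref{CorAsym}). Any code that beats MAN on a large database must be substantially non-causal in both phases, under every ordering of the files (Corollary~\ref{CorAny}).

\item For $K\ge N$ and $N/(2K)\le M\le N/K$, the exact trade-off under row-wise placement is determined (Theorem~\ref{ThmRow}). This segment ends at the GBC point, and extends the case $N=K=3$ settled in \cite{Tun}.

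\item For a database that grows over time, the optimal trade-off between the data loaded into the caches and the delivery rate is determined among \textit{all} codes, for every $K$ (Theorem~\ref{ThmGrow}).
\end{enumerate}

These results fall short of the unrestricted trade-off for a fixed database. Codes that mix distant files in both phases are not ruled out.

Section \ref{Model} contains the model and the earlier results that we use. The new bound and its consequences for a fixed database are presented in Section \ref{Fixed}, and the growing database is treated in Section \ref{Growing}. Section \ref{Conclusion} concludes the paper, and the remaining proofs are given in the appendices.

\textit{Notations:} We write $[i:j]$ for $\{i,\ldots,j\}$, which is empty if $i>j$. For a set $\mathcal A$, $W_{\mathcal A}$ stands for $(W_n)_{n\in\mathcal A}$, and similarly for other variables. Entropies are in bits, and $\mu\triangleq M/N$.

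\section{System Model and Previous Results}\label{Model}
The files $W_1,\ldots,W_N$ are independent and uniform on $\{0,1\}^F$. A demand vector is an element $\mathbf d=(d_1,\ldots,d_K)$ of $[1:N]^K$.

\textbf{Definition.} An $(M,R,F)$ \textit{code} consists of
\begin{enumerate}[label=\roman*.]
\item cache contents $Z_1,\ldots,Z_K$, each a function of $W_{[1:N]}$ with at most $MF$ bits;
\item for each $\mathbf d$, a message $X_{\mathbf d}$, which is a function of $W_{[1:N]}$ with at most $RF$ bits;
\item for each $\mathbf d$ and $k$, an estimate of $W_{d_k}$ computed from $(Z_k,X_{\mathbf d})$.
\end{enumerate}
Its error probability $P_e$ is the maximum over $\mathbf d$ of the probability that some estimate is wrong. With $\eta\triangleq P_e+1/F$, Fano's inequality gives
\begin{equation}\label{Fano}
H(W_{d_k}\mid Z_k,X_{\mathbf d})\le\eta F.
\end{equation}

\textbf{Definition.} Let $L\ge0$ be an integer.
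\begin{enumerate}[label=\roman*.]
\item The placement is \textit{file-wise} if $Z_k=(Z_{k,1},\ldots,Z_{k,N})$ for each $k$, where $Z_{k,n}$ is a function of $W_n$. The lengths of the segments are arbitrary, with sum at most $MF$.
\item The placement has \textit{lookahead $L$} if $Z_k=(Z_{k,1},\ldots,Z_{k,N})$ for each $k$, where $Z_{k,n}$ has at most $\mu F$ bits and is a function of the files with index at most $n+L$. It is \textit{sequential} if $L=0$.
\item The delivery is \textit{demand-only} if $X_{\mathbf d}$ is a function of $W_{d_1},\ldots,W_{d_K}$.
\item The delivery has \textit{lookahead $L$} if $X_{\mathbf d}$ is a function of the files with index at most $L+\max_kd_k$.
\item The placement is \textit{row-wise} \cite{Tun} if each $W_n$ is split into $K$ subfiles $W_{n,1},\ldots,W_{n,K}$ of $F/K$ bits, and $Z_k$ is a function of $W_{1,k},\ldots,W_{N,k}$.
\end{enumerate}
Uncoded placement is file-wise, and so is placement of MDS-coded or quantized versions of individual files. Sequential placement allows coding across any number of files. Lookahead $L$ covers codes that work within groups or sliding windows of $L+1$ files. The labeling of the files can be chosen to suit the code.

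\textbf{Definition.} A pair $(M,R)$ is \textit{achievable} in a class of codes if the class contains $(M,R,F)$ codes with $F\to\infty$ and $P_e\to0$. For the five classes above, the infimum of the achievable rates is denoted by $R^{\rm FW}(M)$, $R^{\rm P}_L(M)$, $R^{\rm DO}(M)$, $R^{\rm D}_L(M)$ and $R^{\rm RW}(M)$, respectively. Each class restricts only one of the two phases.

For integers $1\le T\le J$ and $x\ge0$, let
\begin{equation}\label{lines}
\ell_{J,T}(x)\triangleq\frac{TJ-\binom T2-\binom{J+1}2x}{\binom{T+1}2},\qquad r_J(x)\triangleq\max_{T\in[1:J]}\ell_{J,T}(x).
\end{equation}
The line $\ell_{J,T}$ passes through the points $\big(\frac tJ,\frac{J-t}{t+1}\big)$ with $t=T-1$ and $t=T$. Since $\frac{J-t}{t+1}$ is convex in $t$, the decreasing function $r_J$ interpolates these points linearly on $[0,1]$, and
\begin{equation}\label{hyper}
r_J(x)\ge\frac{1-x}{x+1/J},\qquad 0\le x\le1.
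\end{equation}
Thus $r_K(\mu)$ is the rate of the MAN scheme with memory-sharing. We use the following two achievability results.

\begin{enumerate}[label=\bfseries Scheme \arabic*:,align=left]
\item The scheme of \cite{YMA} achieves the rate $R_{\rm U}(M)$ that linearly interpolates the values
\begin{equation}\label{RU}
R_{\rm U}\Big(\frac{tN}K\Big)=\frac{\binom K{t+1}-\binom{K-\min\{N,K\}}{t+1}}{\binom Kt},\qquad t\in[0:K].
\end{equation}
We have $R_{\rm U}(M)=r_K(\mu)$ for $N\ge K$, and $R_{\rm U}(M)\le(1-\mu)/\mu$ for all $N$ and $K$ \cite{YMA2}. Each user stores the same amount of every file, uncoded, and the server sends XORs of parts of the requested files. The scheme therefore belongs to each of the classes i--iv.
\item For $K\ge N$ and $g\in[1:N]$, the scheme of \cite{GV} has row-wise placement and achieves
\begin{equation}\label{GVpts}
(M,R)=\Big(\frac N{Kg},\;N-\frac{N(N+1)}{K(g+1)}\Big).
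\end{equation}
The point $g=1$ is that of the GBC scheme \cite{AYG}.
\end{enumerate}

\section{Coded Caching with a Fixed Database}\label{Fixed}
We now present the lower bound, determine the delivery rates that follow from it, and compare them with the known results. The idea is easiest to see on the smallest case that is left open in \cite{YMA2} for large $N$.

\begin{exmp}\label{Ex}
Let $K=6$ and $N\geq 6$, and suppose that each user stores $\mu F$ bits of some function of each file. Condition throughout on $W_{[7:N]}$, and assume for now that decoding is exact. Consider the messages $X^1$ and $X^2$ for the demands
\[
\mathbf d^1=(1,2,3,4,5,6),\qquad \mathbf d^2=(2,3,4,5,6,6).
\]
Give user $i$ the files $W_{[1:i-1]}$. At most $(7-i)\mu F$ bits of its cache remain unknown. With these bits it decodes $W_i$ from $X^1$ and then, if $i\le5$, it decodes $W_{i+1}$ from $X^2$. Hence
\begin{equation}\label{ExUser}
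(7-i)\mu F\ge H(W_i\mid W_{[1:i-1]},X^1)+H(W_{i+1}\mid W_{[1:i]},X^1,X^2),
\end{equation}
where the last term is absent for $i=6$. Now sum over $i$. By the chain rule, the first terms add up to $H(W_{[1:6]}\mid X^1)\ge(6-R)F$. The second terms add up to $H(W_{[2:6]}\mid W_1,X^1,X^2)\ge(5-2R)F$. We obtain
\[
3R+21\mu\ge11,
\]
which is the line through the MAN points $(\mu,R)=(1/6,5/2)$ and $(1/3,4/3)$. As $N\to\infty$, the corresponding bound of \cite{YMA2} is $3R+24\mu\ge11$.
\qed
\end{exmp}

\subsection{The Staircase Bound}
In general we use $T$ demand vectors, each shifted by one position from the previous one, and we replace single files by blocks of $B$ files. Fix $J\le K$, $T\in[1:J]$, distinct users $u_1,\ldots,u_J$, and disjoint sets $\mathcal A_0,\mathcal A_1,\ldots,\mathcal A_J\subseteq[1:N]$ with $|\mathcal A_1|=\cdots=|\mathcal A_J|=B$. Write $V_n\triangleq W_{\mathcal A_n}$.

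For $s\in[1:T]$ and $b\in[1:B]$, define the demand vector $\mathbf d^{s,b}$ as follows. If $i\le J-s+1$, then user $u_i$ requests the $b$-th file of $\mathcal A_{i+s-1}$. All other users request the $b$-th file of $\mathcal A_J$. Let $Y_s\triangleq(X_{\mathbf d^{s,b}})_{b\in[1:B]}$, and
\begin{equation}\label{Ci}
C_i\triangleq I\big(Z_{u_i};V_{[i:J]},Y_{[1:T]}\,\big|\,V_{[0:i-1]}\big),\qquad i\in[1:J].
\end{equation}

\begin{lemma}\label{Stair}
Every code satisfies
\begin{equation}\label{StairIneq}
\frac1{BF}\sum_{i=1}^JC_i\ \ge\ TJ-\binom T2-\binom{T+1}2R-TJ\eta.
\end{equation}
In particular, if the users and the sets are chosen at random, independently of the files, and the average of $\sum_iC_i$ is at most $\binom{J+1}2BFx$, then $R\ge\ell_{J,T}(x)-J\eta$.
\end{lemma}

\begin{proof}
Fix $i$ and let $S_i=\min\{T,J-i+1\}$. Expand \eqref{Ci} by the chain rule, starting in the order
\[
Y_1,\ V_i,\ Y_2,\ V_{i+1},\ \ldots,\ Y_{S_i},\ V_{i+S_i-1},
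\]
and keep only the terms that belong to $V_i,\ldots,V_{i+S_i-1}$. This gives
\begin{align}
C_i&\ge\sum_{s=1}^{S_i}I\big(Z_{u_i};V_{i+s-1}\,\big|\,V_{[0:i+s-2]},Y_{[1:s]}\big)\nonumber\\
&\ge\sum_{s=1}^{S_i}\Big[H\big(V_{i+s-1}\,\big|\,V_{[0:i+s-2]},Y_{[1:s]}\big)-B\eta F\Big],\label{PerUser}
\end{align}
where the second step holds by \eqref{Fano}, because user $u_i$ decodes all the files in $V_{i+s-1}$ from $Y_s$.

Sum \eqref{PerUser} over $i$ and put $n=i+s-1$. For each $s\in[1:T]$, the index $n$ takes every value in $[s:J]$ exactly once. Moreover,
\begin{align}
\sum_{n=s}^JH\big(V_n\,\big|\,V_{[0:n-1]},Y_{[1:s]}\big)&=H\big(V_{[s:J]}\,\big|\,V_{[0:s-1]},Y_{[1:s]}\big)\nonumber\\
&\ge(J-s+1)BF-sBRF,\label{PerLevel}
\end{align}
since the files are independent and $Y_{[1:s]}$ has at most $sBRF$ bits. Summing \eqref{PerLevel} over $s$ gives \eqref{StairIneq}. The last claim follows from \eqref{lines} and $TJ\le J\binom{T+1}2$.
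\end{proof}

\begin{remark}
For $T=1$, the argument is the familiar chain in which users and files are peeled off one at a time, as in \cite{WBW,YMA2}. Shifted demands appear already in \cite{MAN,STC}. The new step is to align the shifts with the order of conditioning, so that the terms of different users form one complete chain rule for every $s$. Each user then decodes up to $T$ blocks, while its $s$-th block is charged for only $s$ rounds of messages. The average charge is $(T+1)/2$ rather than $T$, and this recovers the missing factor of two.
\end{remark}

\subsection{Delivery Rate Analysis}
It remains to bound the terms $C_i$ from above. If the placement is causal, little of the cache is left once the early files are known. If the delivery is causal, the messages can be dropped from \eqref{Ci}. The next two theorems are proved in Appendices \ref{AppExact} and \ref{AppLook}.

\begin{theorem}\label{ThmExact}
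For all $N\ge K$ and $M\in[0,N]$,
\begin{equation}\label{Exact1}
R^{\rm FW}(M)=R^{\rm P}_0(M)=r_K(M/N).
\end{equation}
If $N\ge K(K+1)/2$, then also
\begin{equation}\label{Exact2}
R^{\rm DO}(M)=r_K(M/N).
\end{equation}
\end{theorem}

\begin{remark}
The restriction on the placement in \eqref{Exact1} cannot simply be removed. For $N=K\ge2$, the scheme of \cite{CFL} achieves $R=K-1$ at $M=1/K$, whereas $r_K(1/K^2)=K-\frac{K+1}{2K}$. Equation \eqref{Exact2} shows that, in a large database, no coded placement gives any gain unless the server transmits data that depend on files nobody has requested.
\end{remark}

\begin{theorem}\label{ThmLook}
Let $L\ge0$ and $1\le J\le\min\{N,K\}$. Then
\begin{equation}\label{LookP}
R^{\rm P}_L(M)\ge r_J\Big(\mu\Big(1+\frac{4L}N\Big)\Big),
\end{equation}
and, for every integer $B\ge1$ with $JB\le N$,
\begin{equation}\label{LookD}
R^{\rm D}_L(M)\ge r_J\Big(\frac M{N-JB+1}\Big(1+\frac{2L}{B(J+1)}\Big)\Big).
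\end{equation}
\end{theorem}

\subsection{Comparison with the State-of-the-Art}
Equation \eqref{Exact1} extends the converse of \cite{WTP,YMA} for $N\ge K$ from uncoded placement to arbitrary functions of individual files, and to sequential coding across files. The gain over the bounds of \cite[Theorems 2 and 4]{YMA2}, which hold for all codes, can be large. As $N\to\infty$, those bounds give $R\ge5/3$ for $K=6$ and $\mu=1/4$, and about $R\ge4.84$ for $K=100$ and $\mu=1/10$. In the classes of Theorem \ref{ThmExact}, the optimal rates are $23/12$ and $90/11\approx8.18$, respectively. We next show that the gap also disappears under much weaker assumptions, whatever the number of users.

\begin{corollary}\label{CorAsym}
Consider any sequence of parameters $(N,K,M,L)$ with $M\to\infty$, $\limsup\mu<1$ and $L/N\to0$. Then
\[
\frac{R^{\rm P}_L(M)}{R_{\rm U}(M)}\to1\qquad\text{and}\qquad\frac{R^{\rm D}_L(M)}{R_{\rm U}(M)}\to1.
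\]
\end{corollary}

\begin{proof}
Both ratios are at most one, by Scheme 1. We first check that, for $0\le x<1$ and $\epsilon\ge0$,
\begin{equation}\label{Stable}
r_J\big((1+\epsilon)x\big)\ge\Big(1-\frac{2\epsilon}{1-x}\Big)r_J(x).
\end{equation}
Let $t=Jx$ and choose $T\in[1:J]$ with $T-1\le t\le T$, so that $r_J(x)=\ell_{J,T}(x)$. Then
\[
r_J(x)-r_J\big((1+\epsilon)x\big)\le\epsilon\,\frac{t(J+1)}{T(T+1)}\le\epsilon\,\frac{J+1}{J-t}\cdot\frac{J-t}{t+1}\le\frac{2\epsilon}{1-x}\,r_J(x),
\]
where the last step uses \eqref{hyper}. This proves \eqref{Stable}.

Take $J=\min\{K,\lceil N/\sqrt M\rceil\}$ and $B=\lceil\sqrt{(L+1)N}/J\rceil$. Then $JB\le\sqrt{(L+1)N}+J=o(N)$, and $L/(B(J+1))\le\sqrt{L/N}\to0$. The arguments of $r_J$ in \eqref{LookP} and \eqref{LookD} are therefore $(1+o(1))\mu$. By \eqref{Stable}, both rates are at least $(1-o(1))\,r_J(\mu)$.

If $J=K$, then $K\le N$ and $r_J(\mu)=R_{\rm U}(M)$. Otherwise $1/J\le\mu/\sqrt M$, and \eqref{hyper} gives $r_J(\mu)\ge R_{\rm U}(M)/(1+1/\sqrt M)$.
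\end{proof}

In particular, for fixed $\mu\in(0,1)$ and $N,K\to\infty$, the optimal rate in these classes tends to $(1-\mu)/\mu$. The decentralized scheme of \cite{MANdec} attains this limit, so neither coding in the caches nor coordination among the users improves on it.

The same argument constrains every code. For an arbitrary code and an arbitrary labeling of the files, define
\begin{equation}\label{GammaLambda}
\Gamma\triangleq\max_{k,\;n\in[0:N]}\Big\{\frac{H(Z_k\mid W_{[1:n]})}F-(N-n)\mu\Big\},\qquad
\Lambda\triangleq\max_{\mathbf d}\frac{H(X_{\mathbf d}\mid W_{[1:\max_kd_k]})}F.
\end{equation}
These quantities measure how far the placement and the delivery are from being causal. The following corollary is also proved in Appendix \ref{AppLook}.

\begin{corollary}\label{CorAny}
For $N\ge K$, every code satisfies, under every labeling of the files,
\begin{equation}\label{AnyCode}
R+K\eta\ \ge\ \max\Big\{r_K\Big(\mu+\frac{4\Gamma}N\Big),\ \ r_K\Big(\frac M{N-K+1}\Big)-K\Lambda\Big\}.
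\end{equation}
Hence, if $K$ and $\mu$ are fixed, $N\to\infty$, $\eta\to0$ and $R\le r_K(\mu)-\delta$ for some $\delta>0$, then
\[
\liminf\frac\Gamma N\ge\frac\delta{2K(K+1)}\qquad\text{and}\qquad\liminf\Lambda\ge\frac\delta K.
\]
\end{corollary}

We now turn to systems with more users than files, which are the subject of \cite{AYG}.

\begin{corollary}\label{CorMany}
Let $K>N$, and let $R(M)$ denote either $R^{\rm FW}(M)$ or $R^{\rm P}_0(M)$. For $0<M\le N$,
\[
r_N(\mu)\le R(M)\le R_{\rm U}(M)\le\Big(1+\frac1M\Big)r_N(\mu).
\]
For $M\le N/K$ we have $R(M)=N-(N+1)M/2$. In particular, the GBC scheme is optimal in both classes.
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{ThmExact} applied to $N$ of the users, and the second is Scheme~1. The third follows from $R_{\rm U}(M)\le(1-\mu)/\mu$ and \eqref{hyper}. For $M\le N/K$, \eqref{RU} gives $R_{\rm U}(M)=N-(N+1)M/2=\ell_{N,1}(\mu)\le r_N(\mu)$.
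\end{proof}

For instance, with $N=30$, $K=50$ and $M=15$, the optimal rate in these classes lies between $15/16$ and $25/26$, which differ by less than $3\%$.

For $M<N/K$, the schemes of \cite{CFL,AG,GV} do better than Corollary \ref{CorMany} allows. They are row-wise, and neither file-wise nor sequential. Tuninetti \cite{Tun} proved that the GBC point is optimal among row-wise schemes, determined $R^{\rm RW}$ for $M\le\frac N{K(N-1)}$ and for $N=K=3$, and left the range $\frac N{K(N-1)}<M<\frac NK$ open in general. The next theorem, proved in Appendix \ref{AppRow}, settles the part of this range with $M\ge N/(2K)$.

\begin{theorem}\label{ThmRow}
For $K\ge N\ge2$ and $N/(2K)\le M\le N/K$,
\begin{equation}\label{RowEq}
R^{\rm RW}(M)=N-\frac{N+1}3M-\frac{N(N+1)}{6K}.
\end{equation}
\end{theorem}

\section{Coded Caching with a Growing Database}\label{Growing}
In many systems the files are not all available at the outset, and the caches are refreshed as new files are published. Causality is then a property of the system rather than an assumption on the code, and Lemma \ref{Stair} gives a complete answer.

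\subsection{Model}
There are $N\ge K$ time slots, and file $W_n$ reaches the server in slot $n$. In that slot the server loads into the cache of user $k$ a string $P_{k,n}$, which may be any function of $W_{[1:n]}$. The lengths $|P_{k,n}|$ are fixed in advance and may vary with $k$ and $n$, subject to
\begin{equation}\label{Budget}
\sum_{n=1}^N|P_{k,n}|\le\mu NF,\qquad k\in[1:K].
\end{equation}
Thus $\mu\in[0,1]$ is the amount of data loaded per user and per file. A user may keep, delete or re-encode its cache contents at no cost. Only the data obtained from the server and retained for decoding are charged.

In every slot $n$, each user may request any of the $\min\{n,N_0\}$ most recent files, where $N_0\ge K$ is a fixed integer or $\infty$. The server then broadcasts a function of $W_{[1:n]}$ with at most $RF$ bits, and user $k$ decodes from this message and $P_{k,1},\ldots,P_{k,n}$. The error probability is the maximum over all slots and demands. Let $R^{\rm G}_N(\mu)$ be the infimum of the rates achievable with $F\to\infty$ and vanishing error probability. No other condition is imposed on the code.

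\subsection{Delivery Rate Analysis}
\begin{theorem}\label{ThmGrow}
For all $K$, $N\ge K$, $N_0\ge K$ and $\mu\in[0,1]$,
\[
r_K\Big(\frac{\mu N}{N-K+1}\Big)\le R^{\rm G}_N(\mu)\le r_K(\mu).
\]
Consequently, $\lim_{N\to\infty}R^{\rm G}_N(\mu)=r_K(\mu)$.
\end{theorem}

\begin{proof}
For the upper bound, apply the MAN placement to each file when it arrives, and use the MAN delivery in every slot.

For the lower bound, fix $T\in[1:K]$ and a slot $n\in[K:N]$. Regard $Z_k=(P_{k,1},\ldots,P_{k,n})$ as the cache contents. Apply Lemma \ref{Stair} with $J=K$, $B=1$, $u_i=i$, $\mathcal A_0=[1:n-K]$ and $\mathcal A_i=\{n-K+i\}$. The lemma uses only demands for the $K$ most recent files, and these are admissible in slot $n$. Since $P_{i,m}$ is a function of $W_{[1:m]}$,
\[
C_i\le H\big(Z_i\mid W_{[1:n-K+i-1]}\big)\le\sum_{m=n-K+i}^n|P_{i,m}|.
\]
Now let $n$ be uniform on $[K:N]$. Each index $m$ occurs in the last sum for at most $K-i+1$ values of $n$. By \eqref{Budget}, the average of $C_i$ is at most $(K-i+1)Fx$, where $x=\mu N/(N-K+1)$. Hence the average of $\sum_iC_i$ is at most $\binom{K+1}2Fx$, and $R\ge\ell_{K,T}(x)-K\eta$. Let $\eta\to0$ and maximize over $T$.
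\end{proof}

\subsection{Comparison with the State-of-the-Art}
The online model of \cite{Online} limits the cache capacity and updates the caches from past broadcasts. Its optimal rate is characterized there within a constant factor. Our model limits the loading of the caches instead, and Theorem \ref{ThmGrow} is exact in the limit.

The theorem also shows what a code for a fixed database would have to give up in order to beat MAN. With a catalog of $N_0$ files, MAN uses a cache of capacity $\mu N_0$ and loads $\mu F$ bits for each new file. Any code with a smaller delivery rate must load strictly more than $\mu F$ bits per file in the long run, however large its caches are.

\section{Conclusion}\label{Conclusion}
We have derived a lower bound on the delivery rate of coded caching from a staircase of shifted demands. It shows that the MAN scheme is exactly optimal at every cache capacity under file-wise or sequential placement if $N\ge K$, and under arbitrary placement with demand-only delivery if $N\ge K(K+1)/2$. The gap of about two between the known schemes and the bounds of \cite{YMA2} vanishes asymptotically whenever either phase has lookahead $o(N)$. For a growing database, the bound gives the optimal trade-off among all codes.

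Whether MAN is optimal among all codes for a large fixed database remains open. By Corollary~\ref{CorAny}, a better code would need caches and broadcasts that are both far from causal in every order of the files. The exact trade-off for $K>N$ is also open, even under file-wise placement.

\appendices

\section{Proof of Theorem \ref{ThmExact}}\label{AppExact}
The rate $r_K(\mu)$ is achieved in all three classes by Scheme 1. For the converse, fix $T\in[1:K]$ and apply Lemma \ref{Stair} with $J=K$ and $B=1$. In each case it suffices to show that the average of $\sum_iC_i$ is at most $\binom{K+1}2\mu F$. The lemma then gives $R\ge\ell_{K,T}(\mu)-K\eta$, and we let $\eta\to0$ and maximize over $T$.

\textit{Sequential placement.} Take $u_i=i$, $\mathcal A_0=[1:N-K]$ and $\mathcal A_i=\{N-K+i\}$. Given $V_{[0:i-1]}$, only the last $K-i+1$ segments of $Z_i$ can be undetermined. Hence $C_i\le(K-i+1)\mu F$, and these bounds add up to $\binom{K+1}2\mu F$.

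\textit{File-wise placement.} Let $\pi$ be a uniformly random permutation of $[1:N]$. Take $u_i=i$ and $\mathcal A_i=\{\pi(i)\}$ for $i\in[1:K]$, and let $\mathcal A_0$ contain all the other files. Then
\[
C_i\le H(Z_i\mid V_{[0:i-1]})\le\sum_{n=i}^KH(Z_{i,\pi(n)}).
\]
Each term on the right has average at most $MF/N$, so the average of $C_i$ is at most $(K-i+1)\mu F$.

\textit{Demand-only delivery.} Take $\mathcal A_0=\emptyset$ and $\mathcal A_i=\{\pi(i)\}$ with $\pi$ as above, and let $(u_1,\ldots,u_K)$ be an independent, uniformly random ordering of the users. Define
\begin{equation}\label{delta}
\delta_n\triangleq\frac1K\sum_{k=1}^K\mathbb E_\pi\,I\big(Z_k;W_{\pi(n)}\,\big|\,W_{\pi(1)},\ldots,W_{\pi(n-1)}\big),\qquad n\in[1:N].
\end{equation}
The chain rule gives
\begin{equation}\label{deltasum}
\sum_{n=1}^N\delta_n\le MF.
\end{equation}
The mutual information in \eqref{delta} equals $F-H(W_{\pi(n)}\mid Z_k,W_{\pi(1)},\ldots,W_{\pi(n-1)})$. Conditioning reduces entropy and $\pi$ is uniform, so $\delta_n$ is nondecreasing in $n$. This monotonicity is also used in \cite{YMA2}.

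All the messages in $Y_{[1:T]}$ are functions of $V_{[1:K]}$. Hence $C_i=I(Z_{u_i};V_{[i:K]}\mid V_{[1:i-1]})$, and the average of $\sum_iC_i$ is $\sum_{n=1}^Kn\delta_n$. Write $\delta_n=\gamma_0+\cdots+\gamma_{n-1}$ with all $\gamma_j\ge0$. If $N\ge\binom{K+1}2$, then $\binom{j+1}2\ge j\ge\binom{K+1}2\frac jN$ for every integer $j\ge0$. Therefore
\begin{align*}
\sum_{n=1}^Kn\delta_n&=\sum_{j=0}^{K-1}\gamma_j\left[\binom{K+1}2-\binom{j+1}2\right]\\
&\le\binom{K+1}2\frac1N\sum_{j=0}^{N-1}\gamma_j(N-j)
=\binom{K+1}2\frac1N\sum_{n=1}^N\delta_n\le\binom{K+1}2\mu F.
\end{align*}
This completes the proof.

\section{Proof of Theorem \ref{ThmLook} and Corollary \ref{CorAny}}\label{AppLook}
Fix $J\le\min\{N,K\}$ and $T\in[1:J]$, and take $u_i=i$. For an offset $a\in[0:N-JB]$, let
\begin{equation}\label{blocks}
\mathcal A_0=[1:a],\qquad\mathcal A_i=[a+(i-1)B+1:a+iB],\quad i\in[1:J].
\end{equation}

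\textit{Placement.} Choose $B=\lfloor N/J\rfloor$ and $a=N-JB$. For any code, \eqref{GammaLambda} gives
\[
C_i\le H\big(Z_i\mid W_{[1:N-(J-i+1)B]}\big)\le\big((J-i+1)B\mu+\Gamma\big)F.
\]
Note that $\Gamma\ge0$, by taking $n=N$ in \eqref{GammaLambda}, and that $B(J+1)\ge N/2$. Hence
\[
\sum_{i=1}^JC_i\le\binom{J+1}2BF\Big(\mu+\frac{2\Gamma}{B(J+1)}\Big)\le\binom{J+1}2BF\Big(\mu+\frac{4\Gamma}N\Big).
\]
Lemma \ref{Stair}, maximized over $T$, gives $R+J\eta\ge r_J(\mu+4\Gamma/N)$. For $J=K$ this is the first bound in \eqref{AnyCode}.

If the placement has lookahead $L$, then $W_{[1:n]}$ determines all but at most $N-n+L$ segments of each cache. Thus $\Gamma\le L\mu$, and \eqref{LookP} follows.

\textit{Delivery.} Let $B\geq 1$ satisfy $JB\le N$, and let $a$ be uniform on $[0:N-JB]$. Put $\beta_{i,n}=I(Z_i;W_n\mid W_{[1:n-1]})$ for $n\le N$, and $\beta_{i,n}=0$ for $n>N$. Then $\sum_n\beta_{i,n}\le MF$.

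Suppose that the delivery has lookahead $L$. All the requested files have index at most $a+JB$, so $Y_{[1:T]}$ is a function of the files with index at most $a+JB+L$. By data processing and the chain rule,
\begin{equation}\label{window}
C_i\le\sum_{n=a+(i-1)B+1}^{a+JB+L}\beta_{i,n}.
\end{equation}
The sum has $(J-i+1)B+L$ terms, so each index $n$ occurs in it for at most that many values of $a$. The average of $\sum_iC_i$ is therefore at most
\[
\frac{MF}{N-JB+1}\left[\binom{J+1}2B+JL\right]=\binom{J+1}2BF\,\frac M{N-JB+1}\Big(1+\frac{2L}{B(J+1)}\Big),
\]
and Lemma \ref{Stair} gives \eqref{LookD}.

For an arbitrary code, take $J=K$ and $B=1$. Then
\[
C_i\le I(Z_i;V_{[i:K]}\mid V_{[0:i-1]})+H(Y_{[1:T]}\mid V_{[0:K]}).
\]
The first term is the sum in \eqref{window} with $L=0$, and the second is at most $T\Lambda F$. The average of $\sum_iC_i$ is thus at most $\binom{K+1}2\frac{MF}{N-K+1}+KT\Lambda F$. Substitute this into \eqref{StairIneq} and use $KT\le K\binom{T+1}2$ to obtain the second bound in \eqref{AnyCode}.

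Finally, the slopes of $r_K$ are at most $K(K+1)/2$ in absolute value. Hence \eqref{AnyCode} and $R\le r_K(\mu)-\delta$ imply $\delta\le2K(K+1)\Gamma/N+K\eta$ and $\delta\le K\Lambda+K\eta+O(1/N)$. This proves the last claim of Corollary~\ref{CorAny}.

\section{Proof of Theorem \ref{ThmRow}}\label{AppRow}
The line \eqref{RowEq} joins the points $g=1$ and $g=2$ of \eqref{GVpts}. Memory-sharing preserves row-wise placement, so the line is achievable. The converse follows the style of the two-level bounds for exact-repair regenerating codes in \cite{Duursma,MT}. Given the broadcast, the files play the role of storage nodes and the subfiles that of repair data.

Order the files and choose an ordered list of $N$ users, independently and uniformly at random. Relabel them, together with the subfiles, so that user $i\in[1:N]$ requests $W_i$ and $Z_i$ is a function of $W_{1,i},\ldots,W_{N,i}$. Let the other users request $W_1$, and let $X$ be the message. We write $H'$ and $I'$ for entropy and mutual information conditioned on $X$, and define
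\[
D\triangleq H'(W_{[1:N]})\ge(N-R)F,\qquad A_n\triangleq(W_{n,i})_{i<n},\qquad G_i\triangleq(W_{n,i})_{n>i}.
\]

The subfiles $W_{n,i}$ with $i\le n$, together with $W_{[1:k-1]}$, determine $Z_k$. Given these subfiles and $X$, the files can therefore be decoded one after another. By \eqref{Fano},
\begin{equation}\label{Row1}
D\le\sum_{n=1}^NH'(A_n)+\frac{NF}K+N\eta F.
\end{equation}

Next, let $Q_i\triangleq H'(W_i,G_i\mid W_{[1:i-1]})$. The chain rule and further conditioning give
\[
Q_i\ge H'(W_i\mid W_{[1:i-1]})+\sum_{n>i}H'(W_{n,i}\mid W_{[1:n-1]}).
\]
Sum over $i$ and collect the terms with the same $n$. Since $A_n$ is a function of $W_n$,
\begin{align}
\sum_{i=1}^NQ_i&\ge D+\sum_{n=1}^NH'(A_n\mid W_{[1:n-1]})\nonumber\\
&\ge D+\sum_{n=1}^N\big[H'(A_n)-I'(W_n;W_{[1:n-1]})\big]\nonumber\\
&=2D+\sum_{n=1}^NH'(A_n)-\sum_{n=1}^NH'(W_n)\nonumber\\
&\ge2D+\sum_{n=1}^NH'(A_n)-N(M+\eta)F,\label{Row2}
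\end{align}
where the last step uses $H'(W_n)\le H(Z_n)+\eta F$.

In the other direction, $Z_i$ is a function of $(W_{[1:i]},G_i)$, and $G_i$ is independent of $W_{[1:i]}$. Thus
\[
H(G_i\mid Z_i,W_{[1:i]})=\frac{(N-i)F}K-H(Z_i\mid W_{[1:i]}).
\]
Adding $Z_i$ to the variables in $Q_i$ and using \eqref{Fano}, we get
\begin{align}
Q_i&\le H(Z_i\mid W_{[1:i-1]})+\eta F+H(G_i\mid Z_i,W_{[1:i]})\nonumber\\
&=\frac{(N-i)F}K+I(Z_i;W_i\mid W_{[1:i-1]})+\eta F.\label{Row3}
\end{align}
Combining \eqref{Row1}, \eqref{Row2} and \eqref{Row3} eliminates the terms $H'(A_n)$ and yields
\[
3(N-R)F\le NMF+\binom{N+1}2\frac FK+\sum_{i=1}^NI(Z_i;W_i\mid W_{[1:i-1]})+3N\eta F.
\]
Averaged over the random labeling, the $i$-th term of the last sum is $\delta_i$ of \eqref{delta}. By \eqref{deltasum}, the average of that sum is at most $MF$. Letting $\eta\to0$ gives $3(N-R)\le(N+1)M+\frac{N(N+1)}{2K}$, which is \eqref{RowEq}.

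\end{document}
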